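\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Constant terms and the functional equation for $E_7$]
{Constant terms of Eisenstein series and the functional equation for $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler product of degree $56$ attached to a cusp form on $E_7$ occurs in the constant term of an Eisenstein series on $E_8$. For a general cusp form its functional equation is unknown, and so is the tempered winding number property of Finis, Lapid and M\"uller. We show that neither can be deduced from the analytic properties of the constant term, even if one assumes the Ramanujan conjecture and uses all twists whose conductor is a power of a given odd prime. We construct tempered representations of $E_7(\bA_\bQ)$, unramified at every prime, whose twisted normalizing factors have the continuation, functional equation, unitarity and bounds that the theory of Eisenstein series provides. Their $L$--functions nevertheless have infinitely many poles, and their winding numbers grow as fast as we please. The representations are not in general automorphic. The proof deforms the Satake parameters away from a base point, and rests on the approximation of measures by measures supported on the primes.
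\end{abstract}

\maketitle

\section{Introduction}

Langlands found his $L$--functions in the constant terms of Eisenstein series \cite{La71}. For a cusp form $\Pi$ on a maximal Levi subgroup, the intertwining operator in the constant term is, apart from finitely many local operators, multiplication by a product of quotients $L(js,\Pi,r_j)/L(1+js,\Pi,r_j)$. The continuation of the Eisenstein series \cite{La76} then continues the $L$--functions. Its functional equation, however, concerns only the quotients. When there is a single factor, it says that the ratio of the two sides of the expected functional equation has period $1$ in $s$. One wants this ratio to be constant.

Shahidi closed the gap for globally generic $\Pi$ by using the Whittaker coefficients of the Eisenstein series \cite{Sh81,Sh90}. For other cusp forms on classical groups there are the doubling method \cite{GPSR,CFGK} and the endoscopic classification \cite{Ar13}. No such substitute is known for the $L$--function of degree $56$ of $E_7$. Ginzburg's integral \cite{Gi} also requires a Whittaker coefficient, and $E_8$ is the only simple group having a proper Levi subgroup with a factor of type $E_7$. For a general cusp form the constant term on $E_8$ is, as far as we know, the only source of analytic information.

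The same gap appears in the study of the trace formula. Finis, Lapid and M\"uller conjectured a bound for the variation of the argument of the global normalizing factors along the imaginary axis, the tempered winding number property \cite{FLM}. Finis and Lapid proved it for many groups by means of the functional equations of the individual $L$--functions \cite{FL}. It is open for $E_8$.

It is natural to ask whether the constant term does suffice after all. One might expect a periodic factor to be incompatible with an Euler product of bounded degree, all the more since the identity for the quotients persists under arbitrarily highly ramified twists. The purpose of this paper is to show that this expectation is false.

We need some notation. Let $\mathbf M$ be the Levi subgroup of type $E_7$ of the split group $E_8$ over $\bQ$, and let $\mathbf H$ be its adjoint group. The dual group $\widehat H$ is simply connected of type $E_7$. Let $r$ be its representation of dimension $56$. We consider irreducible admissible representations $\Pi=\otimes_v\Pi_v$ of $\mathbf H(\bA_\bQ)$, \emph{not assumed to be automorphic}, such that $\Pi_\infty$ is in the discrete series and every $\Pi_p$ is unramified and tempered, with Satake parameter $A_p$. The archimedean factor of $r$ has the form
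\[
L_\infty(s)=\prod_{j=1}^{28}\Gamma_\bC(s+k_j),\qquad \Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s),
\]
with positive $k_j\in\frac12+\bZ$. We put $k=k(\Pi_\infty)=\min k_j$. This can be arbitrarily large: if the infinitesimal character is $2m+1$ times that of the trivial representation, then $k=m+\frac12$.

For a primitive Dirichlet character $\chi$ of conductor $q=q(\chi)$, and $\Re s>1$, set
\begin{align*}
L(s,\chi)&=\prod_p\det\big(1-\chi(p)r(A_p)p^{-s}\big)^{-1},\\
\Lambda(s,\chi)&=q^{28s}L_\infty(s)L(s,\chi).
\end{align*}
Let $\xi(s,\chi^2)$ be the completed $L$--function of the primitive character underlying $\chi^2$, including the factor $q(\chi^2)^{s/2}$. We regard $\Pi\otimes\chi$ as a representation of $\mathbf M(\bA_\bQ)$, where $\chi$ is composed with the fundamental weight. Its global normalizing factor is
\begin{equation}\label{n}
n(s,\chi)=w_\chi N_\chi^{s}\,
\frac{\Lambda(s,\chi)}{\Lambda(1+s,\chi)}\,
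\frac{\xi(2s,\chi^2)}{\xi(1+2s,\chi^2)}.
\end{equation}
Here $N_\chi=q^{56}q(\chi^2)^2\le q^{58}$, and $w_\chi$ is the inverse of the product of the local root numbers, so that $|w_\chi|=w_\chi w_{\bar\chi}=1$.

The global intertwining operator is $n(s,\chi)$ times a product of normalized local operators. The latter satisfy the functional equation, are holomorphic for $\Re s\ge0$, and are unitary for $\Re s=0$, all for local reasons \cite{Ar89,Sh90}. So the global content of the theory of the constant term lies in properties of the following kind.
\begin{enumerate}
\item[(E1)] $n(s,\chi)$ is meromorphic of order at most $1$, and $n(s,\chi)n(-s,\bar\chi)=1$.
\item[(E2)] $n(s,\chi)$ is holomorphic for $\Re s\ge0$, and $|n(s,\chi)|=1$ for $\Re s=0$.
\item[(E3)] $|n(s,\chi)|\le N_\chi^{\Re s}$ for $\Re s\ge 0$.
\end{enumerate}
What is known for cusp forms is somewhat weaker: the order is only known to be finite, and there may be finitely many real poles \cite{La76,MW,Mu}.

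Fix an odd prime $\ell$. Let $\cX$ be the set of primitive Dirichlet characters whose conductor is a power of $\ell$, the trivial character included. By a \emph{zero datum} we mean a family $(Z_\chi)_{\chi\in\cX}$ of finite multisets in the strip $0<\Re s\le\frac14$ such that
\[
Z_{\bar\chi}=\{\bar\rho\mid\rho\in Z_\chi\}
\qquad\text{and}\qquad
\sum_{\rho\in Z_\chi}\Re\rho\le1 .
\]
There is no restriction on the cardinality of $Z_\chi$.

\begin{thm}\label{main}
Let $S$ be a finite set of primes. There is a constant $k_0=k_0(\ell,S)$ with the following property. Let $\Pi_\infty$ be a discrete series representation with $k(\Pi_\infty)\ge k_0$, let $\Pi_p$ be unramified and tempered for $p\in S$, and let $(Z_\chi)$ be a zero datum. Then there are unramified tempered representations $\Pi_p$, $p\notin S$, such that the following hold for $\Pi=\otimes_v\Pi_v$ and all $\chi\in\cX$.
\begin{enumerate}
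\item The normalizing factor $n(s,\chi)$ satisfies {\rm (E1)}, {\rm (E2)} and {\rm (E3)}.
\item The function $L(s,\chi)$ is meromorphic on $\bC$. Counted with multiplicity, its zeros in $0\le\Re s\le\frac25$ are the elements of $Z_\chi$, and its poles are the points $-\bar\rho-m$ with $\rho\in Z_\chi$ and $m=0,1,2,\dots$.
\end{enumerate}
\end{thm}

It follows that $L(s,\chi)$ has no functional equation of the expected kind when $Z_\chi$ is nonempty, however the local factors are chosen (Corollary \ref{nofe}). It also follows that the winding numbers can exceed any given function of the conductor (Corollary \ref{notwn}).

The proof has three steps. We first reduce the theorem to the construction of an Euler product whose functional equation is off by a prescribed periodic factor. Next we choose a base point, at which the Euler product converges absolutely for $\Re s>\frac1{14}$, and deform the Satake parameters along a circle in the principal $SL_2$. To first order this adds a Dirichlet series supported on the primes. Finally we solve the functional equation by a fixed point argument in a Banach algebra of measures. The last step uses the following result, which we prove in Section \ref{primes}.

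\medskip

\noindent{\bf Approximation by primes} (Proposition \ref{approx}).
{\it A real measure on $\bR_{>0}\times\bZ_\ell^\times$ whose Mellin transforms converge absolutely on $\Re s=\frac35$ can be approximated by a measure on the primes, linearly and without increase of norm, in such a way that the Mellin transforms of the difference continue to $\frac7{20}\le\Re s\le\frac35$ and are $O(q^{5/2}(1+|s|))$ there.}

\medskip

The loss of a power of the conductor is harmless. In degree $56$ the $\gamma$--factor on the line $\Re s=\frac35$ decays faster than this under highly ramified twists.

Several of the ideas have precedents. Hecke observed that a functional equation may have an infinite dimensional space of solutions when no Euler product is required \cite{He}. Kulikov, Nazarov and Sodin construct Fourier non-uniqueness pairs by correcting a function and its transform in turn \cite{KNS}, and the linear part of our argument is of the same nature. Euler products with prescribed zeros and poles, but with no functional equation, have been obtained by discretizing a continuous density. This was done for Beurling primes by Diamond, Montgomery and Vorhauer \cite{DMV}, and for the ordinary primes by Seip \cite{Se} and by Bochkov and Romanov \cite{BR}. Here we need an Euler product and an exact identity on a line at the same time, for infinitely many twists.

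We should say plainly what is not proved. We neither prove nor disprove the functional equation or the winding number conjecture for actual cusp forms, and we expect both to be true. If $S$ is nonempty the theorem produces uncountably many $\Pi$, of which at most countably many can be cuspidal. What we show is that a proof of either statement needs more than (E1)--(E3), temperedness, and the twists in $\cX$. We do not treat the twists by all Dirichlet characters at once. Our Satake parameters are also not equidistributed.

\section{Reduction to a functional equation with a periodic factor}\label{reduction}

From now on we write $s=\sigma+it$. To a zero datum we attach the functions
\[
P_\chi(s)=\prod_{\rho\in Z_\chi}\frac{\sin\pi(s-\rho)}{\sin\pi(s+\bar\rho)} .
\]
They have period $1$. The zeros $\rho+\bZ$ have real part in $(0,\frac14]$ modulo $1$, and the poles $-\bar\rho+\bZ$ have real part in $[\frac34,1)$ modulo $1$. So there is no cancellation between them.

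\begin{lemma}\label{periodic}
We have $P_\chi(s)P_{\bar\chi}(1-s)=1$ and $\overline{P_\chi(s)}=P_{\bar\chi}(\bar s)$. If $\chi=\bar\chi$, then $P_\chi(\frac12)=1$. In the strip $\frac13\le\sigma\le\frac23$ the function $P_\chi$ is holomorphic and $|P_\chi(s)|\le e^{8\pi}$.
\end{lemma}

\begin{proof}
The identities follow from the condition on $Z_{\bar\chi}$ and from $\sin\pi(1-z)=\sin\pi z$. For the bound, put $\beta=\Re\rho$ and write
\[
\frac{\sin\pi(s-\rho)}{\sin\pi(s+\bar\rho)}
=\cos2\pi\beta-\sin2\pi\beta\,\cot\pi(s+\bar\rho).
\]
In the strip the real part of $s+\bar\rho$ lies in $[\frac13,\frac{11}{12}]$, so the cotangent has absolute value at most $1/\sin\frac\pi{12}<4$. Each factor is therefore bounded by $1+8\pi\beta$, and the sum of the $\beta$ is at most $1$.
\end{proof}

We will obtain Theorem \ref{main} from the following statement.

\begin{thm}\label{fe}
For $k_0=k_0(\ell,S)$ large enough, and for data as in Theorem \ref{main}, there are unramified tempered $\Pi_p$, $p\notin S$, such that the following hold for all $\chi\in\cX$.
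\begin{enumerate}
\item $L(s,\chi)$ extends to a continuous function of polynomial growth on $\sigma\ge\frac25$, holomorphic for $\sigma>\frac25$. Both $L(s,\chi)$ and $L(s,\chi)^{-1}$ are bounded on $\sigma\ge\frac35$.
\item For $\frac25\le\sigma\le\frac35$,
\begin{equation}\label{pfe}
\Lambda(s,\chi)=-P_\chi(s)\Lambda(1-s,\bar\chi).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}[Proof that Theorem \ref{fe} implies Theorem \ref{main}]
The right side of \eqref{pfe} is meromorphic for $\sigma<\frac35$. It continues $\Lambda(s,\chi)$ to $\bC$, and \eqref{pfe} then holds everywhere. For $\sigma\le\frac25$ the function $\Lambda(1-s,\bar\chi)$ is holomorphic and nonzero, so in this half plane $\Lambda(s,\chi)$ has the same divisor as $P_\chi$. The function $1/L_\infty(s)$ is entire and vanishes only at negative elements of $\frac12+\bZ$. This gives part (2). In particular $\Lambda(s,\chi)$ is holomorphic for $\sigma\ge0$.

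The function $\Lambda(s,\chi)\prod_\rho\sin\pi(s+\bar\rho)$ is entire. It has order at most $1$, by Stirling's formula for $\sigma\ge\frac12$ and by \eqref{pfe} for $\sigma\le\frac12$. Hence $n(s,\chi)$ has order at most $1$. By \eqref{pfe},
\[
\frac{\Lambda(s,\chi)}{\Lambda(1+s,\chi)}\cdot
\frac{\Lambda(-s,\bar\chi)}{\Lambda(1-s,\bar\chi)}
=\frac{P_\chi(s)}{P_\chi(1+s)}=1 .
\]
The corresponding identity for the last factor of \eqref{n} follows from the functional equation of $\xi$. This proves (E1).

Since $r$ is self-dual and $A_p$ lies in a compact subgroup, the polynomials $\det(1-r(A_p)T)$ are real. Thus $\overline{n(s,\chi)}=n(\bar s,\bar\chi)$, and (E1) gives $|n(it,\chi)|=1$. The denominators in \eqref{n} do not vanish for $\sigma\ge0$. The numerators are holomorphic there, except for the simple poles of $\xi(2s,\chi^2)$ at $s=0$ and $s=\frac12$ when $\chi=\bar\chi$. The first is cancelled by the pole of $\xi(1+2s,\chi^2)$. The second is cancelled because \eqref{pfe} and $P_\chi(\frac12)=1$ force $\Lambda(\frac12,\chi)=0$. This proves (E2).

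Finally, $N_\chi^{-s}n(s,\chi)$ has polynomial growth on $\sigma\ge0$. Indeed, $L(s,\chi)$ has polynomial growth on $0\le\sigma\le\frac25$ by \eqref{pfe} and Stirling's formula, since $P_\chi$ is bounded there. The functions $L(1+s,\chi)^{-1}$ and $L_\infty(s)/L_\infty(1+s)=\prod_j 2\pi/(s+k_j)$ are bounded on $\sigma\ge0$. For the last factor of \eqref{n} we use the classical upper bounds for Dirichlet $L$--functions and their lower bounds on $\sigma\ge1$. Now (E3) follows from (E2) and the Phragm\'en--Lindel\"of principle.
\end{proof}

\section{Proof of the theorem for a prescribed periodic factor}\label{construction}

\subsection{A base point}

We begin with a curve of Satake parameters along which the trace is a coordinate.

\begin{lemma}\label{base}
There are constants $0<\delta\le\frac1{20}$ and $C_0>0$, and elements $A(y)$, $-\delta\le y\le\delta$, of a compact subgroup of $\widehat H$, such that:
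\begin{enumerate}
\item $\det(1-r(A(0))T)=(1+T^{14})^4$;
\item the real numbers
\[
c_m(y)=\frac1m\big(\tr r(A(y)^m)-\tr r(A(0)^m)\big)
\]
satisfy $c_1(y)=y$ and $|c_m(y)-c_m(y')|\le C_0|y-y'|$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota:SL_2(\bC)\to\widehat H$ be the principal homomorphism. Then
$r\circ\iota\simeq\Sym^{27}\oplus\Sym^{17}\oplus\Sym^9$; see \cite{Gr}. Put $B(\theta)=\iota(\diag(e^{i\theta},e^{-i\theta}))$. The trace of $r(B(\theta))$ is the trigonometric polynomial
\[
\tau(\theta)=\frac{\sin28\theta+\sin18\theta+\sin10\theta}{\sin\theta}
=\frac{4\sin14\theta\,\cos9\theta\,\cos5\theta}{\sin\theta}.
\]
Let $\theta_0=\pi/14$. Then $\tau(m\theta_0)=0$ if $14\nmid m$, and $\tau(14j\theta_0)=56(-1)^j$. Hence
\[
\sum_{m\ge1}\tau(m\theta_0)\frac{T^m}{m}=-4\log(1+T^{14}),
\]
which is (1) for $A(0)=B(\theta_0)$.

Since $\cos9\theta_0\cos5\theta_0\ne0$, the zero of $\tau$ at $\theta_0$ is simple. Let $y\mapsto\theta(y)$ be the smooth local inverse of $\tau$, defined on a neighborhood of $[-\delta,\delta]$, and put $A(y)=B(\theta(y))$. Then $c_1(y)=y$, and
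$|c_m(y)-c_m(y')|\le\sup|\tau'|\cdot|\theta(y)-\theta(y')|$ for every $m$. This gives (2).
\end{proof}

At the base point we take the given $A_p$ for $p\in S$, and $A_p=A(0)$ for all other $p$. The resulting Euler product is
\[
L_0(s,\chi)=\prod_{p\in S}\det\big(1-\chi(p)r(A_p)p^{-s}\big)^{-1}
\prod_{p\notin S}\big(1+\chi(p)^{14}p^{-14s}\big)^{-4}.
\]
On $\sigma\ge\frac14$ both $L_0$ and $L_0^{-1}$ are holomorphic and bounded by a constant depending only on $S$. If we write $L=L_0F$, then \eqref{pfe} becomes
\begin{equation}\label{Ffe}
F(s,\chi)=\Phi(s,\chi)F(1-s,\bar\chi),
\end{equation}
where
\[
\Phi(s,\chi)=-P_\chi(s)\,q^{28(1-2s)}\,
\frac{L_\infty(1-s)}{L_\infty(s)}\,\frac{L_0(1-s,\bar\chi)}{L_0(s,\chi)} .
\]

\begin{lemma}\label{Phi}
Assume $k\ge1$. The function $\Phi(s,\chi)$ is holomorphic and of polynomial growth in $\frac13\le\sigma\le\frac23$, and
\begin{equation}\label{Phisym}
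\Phi(s,\chi)\Phi(1-s,\bar\chi)=1,\qquad
\overline{\Phi(s,\chi)}=\Phi(\bar s,\bar\chi).
\end{equation}
There is a constant $C_1$, depending only on $S$, such that
\begin{equation}\label{Phibound}
|\Phi(\tfrac35+it,\chi)|+|\Phi'(\tfrac35+it,\chi)|\le C_1\big(q\,|k+it|\big)^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
The holomorphy and \eqref{Phisym} follow from Lemma \ref{periodic} and the definition. By Stirling's formula,
\[
\left|\frac{\Gamma(1-s+k_j)}{\Gamma(s+k_j)}\right|
=\left|\frac{\Gamma(k_j+it+1-\sigma)}{\Gamma(k_j+it+\sigma)}\right|
\ll|k_j+it|^{1-2\sigma}
\]
in the strip, with an absolute constant. This gives the polynomial growth. For $\frac12\le\sigma\le\frac23$ it gives, together with Lemma \ref{periodic},
\[
|\Phi(s,\chi)|\ll_S\big(q\,|k+it|\big)^{28(1-2\sigma)}.
\]
For $\sigma\ge\frac{59}{100}$ the exponent is less than $-5$. So \eqref{Phibound} follows from Cauchy's estimate on the disc of radius $\frac1{100}$ about $\frac35+it$.
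\end{proof}

\subsection{Deformations of the Euler product}

Let $\Omega=\bR_{>0}\times\bZ_\ell^\times$. We identify $\cX$ with the character group of $\bZ_\ell^\times$. Let $\cA$ be the space of real Radon measures $u$ on $\Omega$ for which
\[
\|u\|=\int_\Omega x^{-3/5}\,d|u|(x,a)<\infty .
\]
It is a commutative Banach algebra under convolution. For a positive integer $m$ prime to $\ell$, let $[m]$ be the unit mass at $(m,m)$. Then $[1]$ is the identity of $\cA$. For $\sigma=\frac35$ the Mellin transform
\[
\widehat u(s,\chi)=\int_\Omega x^{-s}\chi(a)\,du(x,a)
\]
is multiplicative in $u$ and bounded by $\|u\|$. If $u$ is supported in $x\ge1$, the same is true on the whole half plane $\sigma\ge\frac35$, where $\widehat u$ is then continuous, and holomorphic in the interior.

We will deform only the parameters $A_p$ with $p>X$. Here $X$ is larger than $\ell$ and than the primes in $S$, and satisfies
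\begin{equation}\label{X}
C_0/(X^{3/5}-1)\le\tfrac18 .
\end{equation}
Let $\cB\subset\cA$ be the set of measures $b=\sum_{p>X}b_p[p]$ with $\|b\|\le\delta$ and $|b_p|\le\delta$ for all $p$. To $b\in\cB$ we attach the representation $\Pi$ which has $A_p=A(b_p)$ for $p>X$ and agrees with the base point at the other places. It is tempered. Put
\[
\lambda(b)=\sum_{p>X}\sum_{m\ge1}c_m(b_p)[p^m],\qquad f(b)=\exp\lambda(b),
\]
the exponential being taken in $\cA$. The next lemma shows that the series converges in $\cA$. Taking logarithms of the Euler factors, we find that for $\sigma>1$
\begin{equation}\label{LF}
L(s,\chi)=L_0(s,\chi)\exp\widehat{\lambda(b)}(s,\chi)=L_0(s,\chi)\,\widehat{f(b)}(s,\chi).
\end{equation}

\begin{lemma}\label{deform}
For $b\in\cB$ we have $\lambda(b)\in\cA$. Write $f(b)=[1]+b+Q(b)$. Then $Q(0)=0$, and for all $b,b'\in\cB$
\[
\|Q(b)-Q(b')\|\le\tfrac14\|b-b'\|.
\]
\end{lemma}

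\begin{proof}
Since $c_1(y)=y$, we have $\lambda(b)=b+\lambda_2(b)$, where $\lambda_2(b)$ is the sum of the terms with $m\ge2$. By Lemma \ref{base} and \eqref{X},
\[
\|\lambda_2(b)-\lambda_2(b')\|\le C_0\sum_{p>X}|b_p-b'_p|\,\frac{p^{-3/5}}{p^{3/5}-1}\le\tfrac18\|b-b'\| .
\]
As $\lambda_2(0)=0$, this proves convergence, and $\|\lambda(b)\|\le\frac98\delta$. On the ball $\|z\|\le\frac98\delta$ the map $z\mapsto\exp z-[1]-z$ is Lipschitz with constant $e^{9\delta/8}-1$, which is less than $\frac19$. Now
\[
Q(b)=\lambda_2(b)+\big(\exp\lambda(b)-[1]-\lambda(b)\big),
\]
so $Q$ is Lipschitz with constant $\frac18+\frac19\cdot\frac98=\frac14$.
\end{proof}

\subsection{Solutions of the linear equation}

Equation \eqref{Ffe} is linear in $F$. We now produce a large supply of solutions of it, ignoring the Euler product for the moment.

\begin{prop}[Approximation by Primes]\label{approx}
If $X$ is large enough in terms of $\ell$, there is a linear map $D:\cA\to\cA$, of the form $Du=\sum_{p>X}(Du)_p[p]$, with the following properties.
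\begin{enumerate}
\item $D[1]=0$, $\|Du\|\le\|u\|$, and $|(Du)_p|\le\|u\|$ for all $p$.
\item For $\chi\in\cX$, the Mellin transform of $u-Du$ extends to a continuous function $E_u(s,\chi)$ on $\frac7{20}\le\sigma\le\frac35$, holomorphic in the interior. It is linear in $u$, and satisfies $\overline{E_u(s,\chi)}=E_u(\bar s,\bar\chi)$ and
\[
|E_u(s,\chi)|\le2X^{1/4}q^{5/2}(1+|t|)\,\|u\| .
\]
\end{enumerate}
\end{prop}

The proof is given in Section \ref{primes}. We now fix $X$, depending only on $\ell$ and $S$, so that this proposition and the conditions of the previous subsection hold.

\begin{prop}[Reflection]\label{reflect}
Assume $k\ge1$. There is a linear map $R:\cA\to\cA$ such that
\[
\widehat{Ru}(s,\chi)=\Phi(s,\chi)E_u(1-s,\bar\chi)
\qquad(\sigma=\tfrac35,\ \chi\in\cX)
\]
and $\|Ru\|\le C_2k^{-7/2}\|u\|$, where $C_2$ depends only on $\ell$ and $S$.
\end{prop}

\begin{proof}
In this proof the implied constants depend only on $\ell$ and $S$. Put
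\[
g_\chi(t)=\Phi(\tfrac35+it,\chi)\,E_u(\tfrac25-it,\bar\chi).
\]
The line $\sigma=\frac25$ lies inside the strip of Proposition \ref{approx}. By Cauchy's estimate, both $E_u$ and its derivative are $O(q^{5/2}(1+|t|)\|u\|)$ on this line. With \eqref{Phibound} we obtain
\[
|g_\chi(t)|+|g_\chi'(t)|\ll q^{-5/2}|k+it|^{-4}\|u\| .
\]
Let $h_\chi(y)=\frac1{2\pi}\int_\bR g_\chi(t)e^{ity}\,dt$. By the Cauchy--Schwarz inequality with the weight $1+y^2$, and Plancherel's theorem,
\[
\|h_\chi\|_{L^1}\le\|g_\chi\|_{L^2}+\|g'_\chi\|_{L^2}\ll q^{-5/2}k^{-7/2}\|u\| .
\]
Let $da$ be the Haar probability measure on $\bZ_\ell^\times$, and define
\[
Ru=\sum_{\chi\in\cX}x^{3/5}h_\chi(\log x)\,\bar\chi(a)\,\frac{dx}{x}\,da .
\]
There are at most $q$ characters of conductor $q$. So the series converges in norm, and $\|Ru\|\le\sum_\chi\|h_\chi\|_{L^1}\ll k^{-7/2}\|u\|$. We have $\overline{g_\chi(t)}=g_{\bar\chi}(-t)$, hence $\overline{h_\chi}=h_{\bar\chi}$, and so $Ru$ is real. Orthogonality of characters and Fourier inversion give $\widehat{Ru}(\frac35+it,\chi)=g_\chi(t)$.
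\end{proof}

For any $u\in\cA$, the Mellin transform of $u-Du+Ru$ is therefore the restriction to $\sigma=\frac35$ of
\begin{equation}\label{Fu}
F_u(s,\chi)=E_u(s,\chi)+\Phi(s,\chi)E_u(1-s,\bar\chi).
\end{equation}
This function is continuous and of polynomial growth on $\frac25\le\sigma\le\frac35$, and holomorphic in the interior. By \eqref{Phisym} it satisfies \eqref{Ffe}.

\subsection{Proof of Theorem \ref{fe} and some corollaries}

It remains to find a measure that has both of the forms $f(b)$ and $u-Du+Ru$. Choose $k_0\ge1$ with $C_2k_0^{-7/2}\le\delta/4$. This depends only on $\ell$ and $S$. Assume $k\ge k_0$.

If $v\in\cA$ and $\|v\|\le\delta$, then $-Dv\in\cB$ by Proposition \ref{approx} (1). So we may define
\[
\Psi(v)=-R[1]-Rv+Q(-Dv).
\]
By Lemma \ref{deform} and Proposition \ref{reflect}, each of the three terms has norm at most $\delta/4$, and
\[
\|\Psi(v)-\Psi(v')\|\le\big(\tfrac\delta4+\tfrac14\big)\|v-v'\|\le\tfrac12\|v-v'\| .
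\]
Thus $\Psi$ is a contraction of the closed ball $\|v\|\le\delta$. Let $v$ be its fixed point, and put $u=[1]+v$ and $b=-Dv$. Since $D[1]=0$ we also have $b=-Du$. The equation $\Psi(v)=v$ says that $Q(b)=v+Ru$. Hence
\begin{equation}\label{match}
f(b)=[1]+b+Q(b)=u-Du+Ru .
\end{equation}

Let $\Pi$ be the representation attached to $b$. Formula \eqref{LF} continues $L(s,\chi)$ to $\sigma\ge\frac35$, and shows that it and its inverse are bounded there. By \eqref{match}, the function $L/L_0$ agrees on the line $\sigma=\frac35$ with the function $F_u$ of \eqref{Fu}. By Morera's theorem $L_0F_u$ continues $L$ holomorphically across this line. The properties of $F_u$ now give part (1) of Theorem \ref{fe}, and \eqref{Ffe} gives part (2). This proves Theorem \ref{fe}, and with it Theorem \ref{main}. \hfill$\Box$

\medskip

We turn to the two consequences mentioned in the introduction.

\begin{cor}[Failure of the Functional Equation]\label{nofe}
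Let $\Pi$ be as in Theorem \ref{main}, and suppose that $Z_\chi$ is nonempty. Then there is no identity
\[
L(s,\chi)=\gamma(s)L(1-s,\bar\chi)
\]
in which $\gamma(s)$ is a constant times a finite product of $\gamma$--factors of representations of local Weil--Deligne groups, archimedean or not.
\end{cor}

\begin{proof}
A factor $\varepsilon(s,V,\psi)L(1-s,V^\vee)/L(s,V)$ has no poles when $\sigma$ is sufficiently negative, and neither has $L(1-s,\bar\chi)$. But $L(s,\chi)$ has poles at all the points $-\bar\rho-m$.
\end{proof}

The representations $\Pi\otimes\chi$ have level $q$, and their archimedean components lie in a finite set. So for a cuspidal $\Pi$ the tempered winding number property of \cite{FLM} would give
\[
\int_{-1}^1|n'(it,\chi)|\,dt\ll_{\Pi,\epsilon}q^\epsilon
\]
for every $\epsilon>0$.

\begin{cor}[Arbitrary Winding Numbers]\label{notwn}
Let $h$ be any positive function on the powers of $\ell$. There is a tempered $\Pi$, unramified at all primes, such that for every $\chi\in\cX$ the normalizing factor satisfies {\rm (E1)--(E3)} and
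\[
\int_{-1}^1|n'(it,\chi)|\,dt\ge h(q).
\]
\end{cor}

\begin{proof}
For each $q$ choose an integer $m=m(q)\ge1$ with $3m\ge h(q)+116\log q$, and put $\beta=1/(4m)$. For $\chi$ of conductor $q$ let $Z_\chi$ consist of $m$ copies of $\beta$. This is a zero datum. Let $\Pi$ be given by Theorem \ref{main}. Then $n(s,\chi)$ vanishes to order at least $m$ at $\beta$, so
\[
\nu(s)=N_\chi^{-s}\,n(s,\chi)\left(\frac{s+\beta}{s-\beta}\right)^m
\]
is holomorphic and bounded on $\sigma\ge0$. It has absolute value $1$ on $\sigma=0$, hence at most $1$ on $\sigma\ge0$. Therefore $\Re(\nu'/\nu)=\partial_\sigma\log|\nu|\le0$ on $\sigma=0$. This gives
\[
|n'(it,\chi)|\ge-\Re\frac{n'}{n}(it,\chi)\ge\frac{2m\beta}{t^2+\beta^2}-\log N_\chi .
\]
The integral of the right side over $[-1,1]$ is
\[
4m\arctan(4m)-2\log N_\chi\ge3m-116\log q\ge h(q).\qedhere
\]
\end{proof}

\section{Approximation by measures on the primes}\label{primes}

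In this section we prove Proposition \ref{approx}. We will move the mass at a point $(x,a)$ to primes that are close to $x$ in $\bR$ and close to $a$ in $\bZ_\ell$.

\subsection{Primes in short intervals and progressions}

We use the following theorem of Gallagher \cite{Ga}. Fix an odd prime $\ell$ and $\epsilon>0$. Then, as $x\to\infty$,
\[
\psi(x+y;\ell^m,a)-\psi(x;\ell^m,a)\sim\frac{y}{\varphi(\ell^m)}
\]
uniformly for $m\ge1$, $\ell\nmid a$ and $\ell^mx^{3/5+\epsilon}\le y\le x$. Here $\psi(x;\ell^m,a)$ is the Chebyshev function of the progression.

For $(x,a)\in\Omega$ with $x\ge\ell^{10}$, let $\ell^{m(x)}$ be the largest power of $\ell$ not exceeding $x^{1/10}$, and put
\[
\cP(x,a)=\{p\text{ prime}\mid x<p\le x+x^{3/4},\ p\equiv a\bmod\ell^{m(x)}\}.
\]
Since $\frac1{10}+\frac35<\frac34$, Gallagher's theorem applies with $y=x^{3/4}$. The main term is at least $x^{13/20}$, and the higher prime powers contribute $O(x^{1/2}\log x)$. As $\frac58<\frac{13}{20}$, for every sufficiently large $X\ge\ell^{10}$ we have
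\begin{equation}\label{count}
\#\cP(x,a)\ge x^{5/8}\qquad\text{for all }x\ge X\text{ and }a\in\bZ_\ell^\times .
\end{equation}

\subsection{The operator $D$}

Define Borel functions $\omega_p$ on $\Omega$ by
\[
\omega_p(x,a)=
\begin{cases}
1/\#\cP(x,a)&\text{if }x\ge X\text{ and }p\in\cP(x,a),\\
0&\text{otherwise.}
\end{cases}
\]
Then $\sum_p\omega_p(x,a)$ is $1$ for $x\ge X$ and $0$ for $x<X$. Set
\[
(Du)_p=\int_\Omega\omega_p\,du,\qquad Du=\sum_{p>X}(Du)_p[p].
\]
Clearly $D[1]=0$. By \eqref{count} we have $\omega_p(x,a)\le x^{-3/5}$, and so $|(Du)_p|\le\|u\|$. Since $\omega_p(x,a)\ne0$ implies $p>x$, we also have
\[
\|Du\|\le\int_\Omega\sum_p\omega_p(x,a)\,p^{-3/5}\,d|u|(x,a)\le\|u\| .
\]
This proves part (1) of Proposition \ref{approx}.

\subsection{Continuation of the difference}

For $(x,a)\in\Omega$ and $\chi\in\cX$ consider the entire function
\[
e(s,\chi;x,a)=x^{-s}\chi(a)-\sum_p\omega_p(x,a)\chi(p)p^{-s}.
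\]

\begin{lemma}\label{error}
For $\frac7{20}\le\sigma\le\frac35$ we have
\[
|e(s,\chi;x,a)|\le2X^{1/4}q^{5/2}(1+|t|)\,x^{-3/5}.
\]
\end{lemma}

\begin{proof}
If $x<X$, the sum over $p$ is zero. Since $0\le\frac35-\sigma\le\frac14$, we get $|e|=x^{-\sigma}\le X^{1/4}x^{-3/5}$.

Suppose next that $x\ge X$ and $q\le x^{1/10}$. Then $q$ divides $\ell^{m(x)}$, so $\chi(p)=\chi(a)$ for all $p\in\cP(x,a)$. For these $p$,
\[
|x^{-s}-p^{-s}|\le|s|\,(p-x)\,x^{-\sigma-1}\le|s|\,x^{-\sigma-1/4}\le(1+|t|)\,x^{-3/5}.
\]
Averaging over $p$ gives the same bound for $|e|$.

Finally, if $x\ge X$ and $q>x^{1/10}$, we estimate trivially:
\[
|e|\le2x^{-7/20}=2x^{1/4}x^{-3/5}\le2q^{5/2}x^{-3/5}.\qedhere
\]
\end{proof}

Now put
\[
E_u(s,\chi)=\int_\Omega e(s,\chi;x,a)\,du(x,a).
\]
By Lemma \ref{error} and dominated convergence, this is continuous on $\frac7{20}\le\sigma\le\frac35$, holomorphic in the interior, and satisfies the required bound. It is linear in $u$, and $\overline{E_u(s,\chi)}=E_u(\bar s,\bar\chi)$ because $u$ is real. On the line $\sigma=\frac35$ both terms of $e$ are absolutely integrable, and Fubini's theorem gives $E_u=\widehat u-\widehat{Du}$. This proves part (2), and completes the proof of Proposition \ref{approx}. \hfill$\Box$

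\end{document}
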